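\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Superelliptic equations over number fields]
{Bounds with linear exponents for the solutions of superelliptic equations over number fields}
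\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the equation $f(x)=by^m$ in $S$-integers of a number field $K$, where $f$ has $r$
distinct roots and LeVeque's condition holds. B\'erczes, Bugeaud, Gy\H ory, Mello, Ostafe and Sha
bounded the logarithmic height of $x$ by a product of powers of the discriminant of $K$, the
height of $f$, the norm of $S$ and the $S$-norm of $b$, with exponents of order up to $r^4$,
$m^2r^3$ or $m^9r^3$ according to the case. We prove completely explicit bounds whose exponents
are of order at most $mr$, except for hyperelliptic equations of even degree, where they are of
order $r^2$. Apart from that case, the discriminant of $f$ enters with an exponent independent
of the degree. The proof uses no linear forms in logarithms. It rests on an approximation
inequality on Kummer curves, which makes it enough to adjoin one root of $f$ at a time.
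\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, $O_S$ a ring of $S$-integers in $K$, and $f\in O_S[X]$ a polynomial
with $r$ distinct roots. For a non-zero $b\in O_S$ and an integer $m\ge2$ we study the equation
\begin{equation}\label{eq:super}
f(x)=by^m\qquad\text{in } x,y\in O_S .
\end{equation}
Extending work of Siegel, LeVeque \cite{LeV} found the condition on the multiplicities of the
roots that forces the set of solutions to be finite. Effective results began with Baker
\cite{Baker}, and Brindza \cite{Br} covered the whole range of LeVeque's theorem. Sharper
estimates are due, among others, to Voutier \cite{Vou}, Bugeaud \cite{Bug}, and B\'erczes, Evertse
and Gy\H ory \cite{BEG}. Bounds that are explicit in every parameter and need only LeVeque's
condition were given by B\'erczes, Bugeaud, Gy\H ory, Mello, Ostafe and Sha
\cite[Theorem 2.1]{Six}.

These arguments pass to a covering of the curve \eqref{eq:super} that carries two independent
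units, and then apply Baker's theory. To write down such units one needs at least two roots of
$f$. For general $f$ the field that occurs therefore has degree at least of order $r^2$ over
$K$, and this degree reappears in the exponents.

Here we dispense with units on the covering. We work with divisors at infinity that have small
real coefficients and need not be principal. As a result a single root of $f$ suffices, except for
hyperelliptic equations of even degree. Moreover, when many points at infinity are rational we
vary their coefficients independently, and the discriminant of the auxiliary field then enters
only with a small exponent. Together, these two devices lower the exponents of all the
arithmetic parameters in \cite[Theorem 2.1]{Six}.

Several ideas in the proof are borrowed. Producing an auxiliary approximation by the box
principle, and playing it against the solution in a two-variable construction, is the method of
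Bombieri \cite{Bom} and Bombieri and Cohen \cite{BC} for the multiplicative group. Our use of the
box principle and our determinant with two families of rows are modelled on Pasten's paper
\cite{Pabc} on the $abc$ conjecture, which builds on work of Zhang \cite{Zh}. The passage to
semistable bundles on a ramified covering follows Faltings and W\"ustholz \cite{FW}.

\section{Main results}

\subsection{Notation}

The field $K$ has degree $d$ and discriminant $D_K$. The finite set $S$ of places of $K$ contains
the infinite places and has $s$ elements, so that $d\le 2s$. We write $Q_S$ for the product of the
norms of the prime ideals in $S$. For non-zero $\alpha\in O_S$ put
$N_S(\alpha)=\#(O_S/\alpha O_S)$, and let $N_S^*(\alpha)$ be the product of the norms of the
distinct prime ideals outside $S$ that divide $\alpha$.

For a place $w$ of a number field $E$, let $|\cdot|_w$ extend the usual or a $p$-adic absolute
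value of $\Q$, and let $d_w$ be the local degree over $\Q$. Put $\iota_w=1$ if $w$ is infinite
and $\iota_w=0$ otherwise. For a finitely supported real function $\phi=(\phi_w)$ we write
\[
\av{\phi}=\frac1{[E:\Q]}\sum_w d_w\phi_w .
\]
This number is unchanged when $\phi$ is lifted to a finite extension of $E$. The absolute
logarithmic height is $\h(\alpha)=\av{\log^+|\alpha|}$. For a polynomial $g$ with coefficients
$g_i$ we put $\h(g)=\av{\max_i\log^+|g_i|}$ and $H(g)=\exp\h(g)$, and $D(g)$ is its
discriminant. For non-zero $\alpha\in O_S$ we have
\begin{equation}\label{eq:NS}
N_S^*(\alpha)\le N_S(\alpha)\le \ee^{d\h(\alpha)} .
\end{equation}
Finally, $\zeta_\ell$ is a primitive $\ell$-th root of unity.

\subsection{Bounding the solutions}

Let $n=\deg f$, let $\alpha_1,\dots,\alpha_r$ be the distinct roots of $f$, and write
\[
f=a_0\prod_{i=1}^r(X-\alpha_i)^{e_i},\qquad f^*=a_0\prod_{i=1}^r(X-\alpha_i),\qquad
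m_i=\frac{m}{\gcd(m,e_i)} .
\]
By Gauss's lemma $f^*\in O_S[X]$. Put $n_0=n/\gcd(e_1,\dots,e_r)$. We number the roots so that
$m_1\ge\dots\ge m_r$, and we always assume LeVeque's condition
\begin{equation}\label{eq:LeV}
m_1\ge3,\ m_2\ge2\qquad\text{or}\qquad m_1=m_2=m_3=2 .
\end{equation}
We distinguish three cases, of which the first two may overlap.
\begin{enumerate}
\item[(i)] At least three of the $m_i$ are even.
\item[(ii)] Two of the $m_i$ have greatest common divisor at least $3$. We then let $\ell$ be an odd prime
or $4$ dividing both of them, and put $\kappa=[K(\zeta_\ell):K]$. Thus $\kappa<\ell\le m$.
\item[(iii)] Neither (i) nor (ii) holds. We then let $\ell$ be an odd prime or $4$ dividing $m_1$,
let $q$ be a prime dividing $m_2$, and put $m_0=\lcm(\ell,q)$. Thus $m_0$ divides $m$.
\end{enumerate}

\begin{theorem}\label{T1}
Let $(x,y)$ be a solution of \eqref{eq:super}.
\begin{enumerate}
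\item[(i)] In case {\rm(i)}, according as $n_0$ is odd or even,
\begin{align*}
\h(x)&\le \ee^{6100r(r-1)s}\,|D_K|^{6r}H(f^*)^{27dr}Q_S^{15r}N_S^*(b)^{6r},\\
\h(x)&\le \ee^{1540r^2(r-1)s}\,|D_K|^{2r^2}H(f^*)^{12dr^2}Q_S^{4r^2}N_S^*(b)^{2r^2}.
\end{align*}
\item[(ii)] In case {\rm(ii)},
\[
\h(x)\le \ee^{620\ell\kappa r(r-1)s}\,|D_K|^{4\kappa r}H(f^*)^{20d\kappa r}
Q_S^{11\kappa r}N_S^*(b)^{4\kappa r}.
\]
\item[(iii)] In case {\rm(iii)},
\[
\h(x)\le \ee^{1220m_0^2s}\,|D_K|^{8m_0}\bigl(rH(f^*)\bigr)^{16dm_0r}Q_S^{22m_0}N_S^*(b)^{8m_0}.
\]
\end{enumerate}
\end{theorem}

For comparison, the exponents in \cite[Theorem 2.1]{Six} are as follows.
\[
\begin{array}{l|cccc}
 & |D_K| & H(f^*) & Q_S & N_S(b)\\ \hline
m_1=m_2=m_3=2 & 8r^3 & 50dr^4 & 20r^3 & 16r^3\\
\gcd(m_i,m_j)\ge3 & 2m^2r^2 & 8dm^2r^3 & 3m^2r^2 & 2m^2r^2\\
\text{otherwise} & 2m^8r^2 & 32dm^9r^3 & 6m^8r^2 & 4m^8r^2
\end{array}
\]
Theorem \ref{T1} lowers each of them. It also removes the power of $s^s$ that occurs in
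\cite{Six}, and replaces $N_S(b)$ by $N_S^*(b)$. If $\zeta_\ell\in K$, then in case (ii) the
four exponents do not involve $m$.

We deduce Theorem \ref{T1} from the following statement, in which the height of $f^*$ enters
only logarithmically.

\begin{theorem}\label{T2}
Put $\Delta=N_S(D(f^*))$. Every solution of \eqref{eq:super} satisfies
\[
\h(x)\le \ee^{Cs}\bigl(|D_K|^4Q_S^{11}N_S^*(a_0b)^4\bigr)^{\rho}\,\Delta^{\sigma}\,
\bigl(1+\h(f^*)\bigr),
\]
where $C,\rho,\sigma$ are given by
\[
\begin{array}{l|ccc}
 & C&\rho&\sigma\\ \hline
\text{\rm(i), $n_0$ odd} & 6060r(r-1) & 4r/3 & 32/3\\
\text{\rm(i), $n_0$ even} & 1520r^2(r-1) & r^2/3 & 16r/3\\
\text{\rm(ii)} & 612\ell\kappa r(r-1) & \kappa r & 8\kappa\\
\text{\rm(iii)} & 1220m_0^2 & 2m_0 & 8m_0
\end{array}
\]
\end{theorem}

For example, let $f\in\Z[X]$ be monic of degree $n\ge2$ with simple roots, and let $f(x)=y^m$ in
rational integers. If an odd prime $p$ divides $m$, then
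\[
\log^+|x|\le \ee^{612p^2n^2}|D(f)|^{8(p-1)}\bigl(1+\log H(f)\bigr).
\]
If $m$ is even and $n$ is odd, then $\log^+|x|\le \ee^{6060n^2}|D(f)|^{11}(1+\log H(f))$.

The bounds of \cite{Bug,Vou} are not explicit in all parameters, but some of their exponents are
smaller than those of \cite{Six}, notably in their dependence on $m$. However, as far as we
know, in all earlier explicit bounds for general $f$ the exponent of $|D_K|$ grows at least
quadratically with $r$, and that of the discriminant of $f$ at least linearly. We have not
optimized the numerical constants. For special equations of low degree much smaller exponents
are known; see Pasten \cite{PM} for Mordell's equation.

\section{Auxiliary results}

\subsection{Heights and differents}

\begin{lemma}\label{L:ht}
We have $\av{\max_i\log^+|\alpha_i|}\le\h(f^*)+\log2$ and
\[
\h(D(f^*))\le(2r-1)\log r+(2r-2)\h(f^*).
\]
\end{lemma}

\begin{proof}
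The first inequality follows from Cauchy's bound for the roots and the product formula. For the
second see \cite[Lemma 3.7]{BEG}.
\end{proof}

\begin{lemma}\label{L:diff}
Let $L/F$ be an extension of number fields with different $\mathfrak D$, and let $\fP$ be a prime
ideal of $L$ above $\fp$, with ramification index $e$.
\begin{enumerate}
\item[(i)] The different is multiplicative in towers, and $|D_L|=|D_F|^{[L:F]}N(\mathfrak D)$. In
particular $|D_F|^{1/[F:\Q]}\le|D_L|^{1/[L:\Q]}$.
\item[(ii)] At $\fP$, the ideal $\mathfrak D$ divides $e\fp$, and it is trivial if $e=1$.
\item[(iii)] If $L=F(\alpha)$, where $\alpha$ is a root of a monic $g\in F[X]$ with $\fp$-integral
coefficients, then $\mathfrak D$ divides $g'(\alpha)$ at $\fP$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Chapter III, \S2]{Neu}.
\end{proof}

\subsection{Vector bundles on curves}

Let $\cE$ be a vector bundle of rank two on a smooth projective curve over $\Qb$. If $\cE$ is
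semistable, put $\mu_{\min}(\cE)=\frac12\deg\cE$. Otherwise $\cE$ has a unique line subbundle of
degree greater than $\frac12\deg\cE$, and $\mu_{\min}(\cE)$ denotes the degree of the quotient.

\begin{lemma}\label{L:sym}
If there is a non-zero homomorphism from $\Sym^D\cE$ to a line bundle $\mathcal M$, then
$\deg\mathcal M\ge D\mu_{\min}(\cE)$.
\end{lemma}

\begin{proof}
In characteristic zero the symmetric powers of a semistable bundle are semistable
\cite[Section 6.4]{Laz}, which settles the semistable case. In the other case $\Sym^D\cE$ has a
filtration whose quotients are line bundles of degree at least $D\mu_{\min}(\cE)$.
\end{proof}

\subsection{A box principle}

For $v\in S$ let $\pi_v\in K_v$ be a uniformizer if $v$ is finite, and let $\pi_v=\ee$ if $v$ is
infinite.

\begin{lemma}\label{L:box}
Let $L/K$ be an extension of degree $t$, let $T$ be the set of places of $L$ above $S$, and let
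$\eta=(\eta_w)_{w\in T}$ be non-negative. The real vectors $z=(z_w)_{w\in T}$ with $\av z=0$ can
be divided into at most
\[
\exp\bigl(17ts+td\av\eta\bigr)\,|D_L|^{2/3}Q_S^{7t/6}
\]
classes with the following property. If $z,z'$ lie in the same class, there is a $T$-unit
$\xi\in L$ such that
\begin{equation}\label{eq:box1}
d_w\bigl|\log|\xi|_w-(z_w-z'_w)\bigr|\le1/4\qquad(w\in T),
\end{equation}
and such that for each $w\in T$ with $\eta_w>0$, lying above $v\in S$,
\begin{equation}\label{eq:box2}
|\pi_v^{-j}\xi-1|_w\le10^{-\iota_w}\ee^{-\eta_w}\qquad\text{for some } j\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
Let $Nw$ be the norm of a finite place $w$, and $Q_T\le Q_S^t$ the product of the norms of the
finite places in $T$. Given $z$, define $\tilde z_w$ for finite $w\in T$ by rounding $z_w$ down
to an element of $\log|L^*|_w$. For infinite $w$ put $\tilde z_w=z_w+c$, with the constant
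$c\ge0$ chosen so that $\sum_{T}d_w\tilde z_w=\frac12\log|D_L|$. Then
\[
\sum_Td_w|\tilde z_w-z_w|\le\tfrac12\log|D_L|+2\log Q_T .
\]
By Minkowski's theorem there is a non-zero $T$-integer $\beta=\beta(z)$ with
$\log|\beta|_w\le\tilde z_w$ for all $w\in T$. Let $\mathfrak b$ be the part of the ideal
$(\beta)$ outside $T$. The product formula gives
\[
\log N\mathfrak b+\sum_Td_w(\tilde z_w-\log|\beta|_w)=\tfrac12\log|D_L| ,
\]
and all terms on the left are non-negative. Hence $N\mathfrak b\le|D_L|^{1/2}$ and
\[
\sum_Td_w\bigl|\log|\beta|_w-z_w\bigr|\le\Theta:=\log|D_L|+2\log Q_T .
\]
We classify $z$ by three pieces of data.

The first is the ideal $\mathfrak b$. It has at most
$|D_L|^{7/12}\zeta(7/6)^{td}\le7^{td}|D_L|^{7/12}$ values, where $\zeta$ is Riemann's zeta
function.

The second is the vector of integers $\lfloor4d_w(\log|\beta|_w-z_w)\rfloor$, $w\in T$. The sum of
their absolute values is at most $4\Theta+ts$, so the number of these vectors is at most
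\[
\ee^{(4\Theta+ts)/48}\Bigl(\sum_{i\in\Z}\ee^{-|i|/48}\Bigr)^{ts}\le100^{ts}|D_L|^{1/12}Q_T^{1/6}.
\]

The third records the position of $\beta$ in $L_w^*/\pi_v^{\Z}$ for each $w$ with $\eta_w>0$.
If $w$ is finite, we take the coset modulo the group of those $u$ with
$|u-1|_w\le\ee^{-\eta_w}$. There are at most $e(w|v)\,Nw\,\ee^{d_w\eta_w}$ cosets, and
$\prod_{w\mid v}e(w|v)\le2^t$. If $w$ is infinite, we cut $\C/(\Z+2\pi i\Z)$ into rectangles with
sides at most $\ee^{-\eta_w}/16$ and take the one containing $\log\beta$. This can be done with at
most $(42\ee^{\eta_w})^{d_w}$ possible outcomes.

If $z$ and $z'$ have the same data, then $\xi=\beta(z)/\beta(z')$ has the required properties.
The count follows from $d\le2s$ and $200\cdot(7\cdot42)^2<\ee^{17}$.
\end{proof}

\section{Preparations for proving Theorem \ref{T2}}

In this section $x$ is an algebraic number that need not come from \eqref{eq:super}.

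\subsection{Kummer curves}

Let $k,\ell\ge2$, and let $\beta_1,\dots,\beta_k$ be distinct algebraic numbers with
$\prod(X-\beta_i)\in K[X]$. Let $\Gamma$ be a subgroup of $(\Z/\ell\Z)^k$ of order $N\ge3$ whose
elements have coordinate sum zero, and put
\[
M=N(k-1)\ge 3.
\]
We represent $\gamma\in\Gamma$ by integers $0\le\gamma_i<\ell$, and set
$\delta_\gamma=\frac1\ell\sum\gamma_i\in\Z$,
\[
g_\gamma=\prod_{i=1}^k(X-\beta_i)^{\gamma_i},\qquad
u_\gamma=X^{\delta_\gamma}\prod_{i=1}^k(1-\beta_i/X)^{\gamma_i/\ell}\in\Qb((1/X)).
\]
Thus $u_\gamma^\ell=g_\gamma$. Let $\cC$ be the smooth projective curve whose function field is
generated over $\Qb(X)$ by the $u_\gamma$. It is an abelian covering of the line of degree $N$,
unramified outside the $\beta_i$. By the Hurwitz formula its genus $g$ satisfies
$2g-2\le-2N+k(N-1)$, and so
\begin{equation}\label{eq:genus}
2g-1+N<M .
\end{equation}
We call the $N$ poles of $X$ the \emph{cusps} and write $\infty$ for their sum. We identify them
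with the characters $c$ of $\Gamma$, in such a way that the expansion of the function $u_\gamma$
at $c$ is $c(\gamma)$ times the series above.

Let $R\ge k$ be an integer. Decomposing $H^0(\cC,R\infty)$ into eigenspaces for the Galois group, we
see that it has the basis
\[
\mathcal B_R=\{X^au_\gamma:\ \gamma\in\Gamma,\ 0\le a\le R-\delta_\gamma\}.
\]
Write $[\phi]_{c,i}$ for the coefficient of $X^{-i}$ in the expansion of a function $\phi$ at $c$.

Fix $x\in\Qb\setminus\{\beta_1,\dots,\beta_k\}$ and a point $P\in\cC(\Qb)$ with $X(P)=x$. Below,
$w$ runs over the places of a number field that contains $K$, $\zeta_\ell$ and all the algebraic
numbers involved. Put
\[
B_w=\max(1,|\beta_1|_w,\dots,|\beta_k|_w)\cdot
\begin{cases}2k&\text{if $w$ is infinite},\\ |\ell|_w^{-2}&\text{if $w$ is finite}.\end{cases}
\]
For integers $0\le a<\ell$ the number $\binom{a/\ell}{i}$ lies in $[-1,1]$ and in $\ell^{-2i}\Z$.
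Therefore
\begin{equation}\label{eq:coef}
\bigl|[\omega]_{c,i}\bigr|_w\le(2^{-\iota_w}B_w)^{i+R}\qquad(\omega\in\mathcal B_R,\ i\ge-R).
\end{equation}
Define
\[
\mu_w=\begin{cases}\log^+(|x|_w/B_w)&\text{if $w$ lies above $S$},\\0&\text{otherwise},\end{cases}
\qquad A_w=\log\max(|x|_w,B_w)-\mu_w ,
\]
and let $A=\av{(A_w)}$. Note that $A_w\ge\log B_w\ge\iota_w$, so that $A\ge1$.

If $\mu_w>0$, the series $u_\gamma$ converge $w$-adically at $X=x$. The quotient of $u_\gamma(P)$
by the sum of the series is an $\ell$-th root of unity, and it is multiplicative in $\gamma$. It
thus defines a cusp $c$, and we say that $w$ is \emph{near} $c$. For such $w$ and
$\omega\in\mathcal B_R$ we have $\omega(P)=\sum_i[\omega]_{c,i}x^{-i}$, and by \eqref{eq:coef}
\begin{equation}\label{eq:tail}
\Bigl|\sum_{i\ge I}[\omega]_{c,i}x^{-i}\Bigr|_w\le2^{\iota_w}B_w^R\ee^{-I\mu_w}
\qquad\text{for every real } I.
\end{equation}
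Let $\mu(c)$ be the contribution to $\av\mu$ of the places near $c$. Then
\begin{equation}\label{eq:hx}
\h(x)\le\sum_c\mu(c)+A .
\end{equation}
For a real vector $\lambda=(\lambda_c)$ indexed by the cusps, put $\lambda[w]=\lambda_c\mu_w$ if $w$
is near $c$, and $\lambda[w]=0$ if $\mu_w=0$.

\subsection{An interpolation lemma}

\begin{lemma}\label{L:int}
Let $c_0$ be a cusp, $J$ a positive integer and $D=6MJ$. Let $\lambda$ satisfy
\[
\lambda_{c_0}=0,\qquad\max_c\lambda_c\le\tfrac12,\qquad\sum_c\lambda_c\le0,\qquad
\sum_c\max(0,-\lambda_c)\ge1/J .
\]
Let $W$ be the space of polynomials
\[
\Phi=\sum_{j=0}^D\phi_jU^j=\sum_{p=0}^D\psi_p(U-1)^p\in\Qb(\cC)[U]
\]
whose coefficients are regular outside the cusps and satisfy
\begin{equation}\label{eq:W}
\ord_c\,\phi_j\ge j\lambda_c\quad(c\ne c_0),\qquad\ord_{c_0}\psi_p\ge2M-p/J .
\end{equation}
Then evaluation at $P$ maps $W$ onto the space of polynomials in $\Qb[U]$ of degree at most $D$.
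\end{lemma}

\begin{proof}
Decreasing the $\lambda_c$ with $c\neq c_0$ slightly preserves $W$ and the hypotheses, so we may
assume that they are rational. For a point $Q$ of $\cC$ put
\[
(z_Q,\tau_Q)=\begin{cases}(1,1/J)&\text{if } Q=c_0,\\(0,-\lambda_Q)&\text{if $Q$ is another cusp},\\
(0,0)&\text{otherwise}.\end{cases}
\]
Let $e$ be a common denominator of the $\tau_Q$, and let $\pi\colon\cC'\to\cC$ be the cyclic
covering obtained by adjoining $X^{1/e}$. It has degree $e$ and is totally ramified above each
cusp. On $\cC'$ we divide degrees by $e$, and we normalize orders of vanishing so that they extend
those of $\cC$.

Let $\cE$ be the bundle on $\cC'$ whose local sections at a point above $Q$ are the polynomials
$\chi_0+\chi_1(U-z_Q)$ with $\ord\,\chi_0\ge0$ and $\ord\,\chi_1\ge-\tau_Q$. Its degree is
$\sum_Q\tau_Q\ge1/J$. We claim that
\begin{equation}\label{eq:mumin}
\mu_{\min}(\cE)\ge1/(2J).
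\end{equation}
This is clear if $\cE$ is semistable. If not, the destabilizing subbundle is unique and hence
invariant under the Galois group of $\pi$. Its generic fibre is therefore spanned by $1$ or by
$U-\phi$ with $\phi\in\Qb(\cC)$. In the first case the quotient has degree $\sum\tau_Q\ge1/J$. In
the second it has degree
\[
\sum_Q\max\bigl(0,\ \tau_Q-\ord_Q(\phi-z_Q)\bigr).
\]
If $\phi$ is not constant, a pole of $\phi$ contributes at least $1/2$. If $\phi$ is a constant
other than $1$, then $c_0$ contributes $1/J$. If $\phi=1$, the other cusps together contribute at
least $1/J$. This proves \eqref{eq:mumin}.

The local conditions defining $W$ define a bundle $\cF$ of rank $D+1$ on $\cC$ with
$H^0(\cF)=W$, and it suffices to show that $H^1(\cF(-P))=0$. Otherwise Serre duality gives a
non-zero homomorphism $\cF\to\Omega^1_{\cC}(P)$. On $\cC$ the bounds in \eqref{eq:W} are rounded up
to integers, which changes each of them by less than $1$. Hence $\pi^*\cF$ contains
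$\Sym^D\cE\otimes\pi^*\mathcal O(-\infty-2Mc_0)$ as a subsheaf of full rank, and we obtain a non-zero
homomorphism
\[
\Sym^D\cE\longrightarrow\pi^*\bigl(\Omega^1_{\cC}(P+\infty+2Mc_0)\bigr).
\]
Lemma \ref{L:sym} and \eqref{eq:mumin} now give $2g-1+N+2M\ge D/(2J)=3M$, contrary to
\eqref{eq:genus}.
\end{proof}

\subsection{An approximation inequality}

The next result takes the place of Baker's theory.

\begin{proposition}\label{P:key}
Let $c_0$ be a cusp, and let $\Lambda,J$ be positive integers with $J\ge700M\Lambda^2A$. Let
$\lambda$ satisfy $\lambda_{c_0}=0$ and $1\le J\max_c|\lambda_c|\le\Lambda$. Suppose that
$\xi\in\Qb^*$ satisfies
\begin{equation}\label{eq:close}
\max\bigl(|\xi-1|_w,|\xi^{-1}-1|_w\bigr)\le\ee^{-\mu_w/J}\qquad\text{for all $w$ near $c_0$},
\end{equation}
and put $\epsilon_w=\bigl|\log|\xi|_w-\lambda[w]\bigr|$. Then
\[
\mu(c_0)\le\bigl(44M+6\av\epsilon\bigr)J .
\]
\end{proposition}

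\begin{proof}
Replacing $(\xi,\lambda)$ by $(\xi^{-1},-\lambda)$ if necessary, we assume that
$\sum\lambda_c\le0$. Then $\sum\max(0,-\lambda_c)\ge\max|\lambda_c|\ge1/J$, and Lemma \ref{L:int}
applies. Put $D=6MJ$ and $R=6M\Lambda$. The coefficients of any $\Phi\in W$ lie in
$H^0(\cC,R\infty)$. We write $\phi_j=\sum_{\omega\in\mathcal B_R}z_{j,\omega}\,\omega$ and regard the
$z_{j,\omega}$ as variables. Then $W$ is the common kernel of the linear forms
\begin{align}
&[\phi_j]_{c,i}&&(c\ne c_0,\ -R\le i<j\lambda_c),\label{eq:F1}\\
&[\phi_j]_{c_0,i}&&(-R\le i<-4M),\label{eq:F2}\\
&[\psi_p]_{c_0,i}=\sum_j\binom jp[\phi_j]_{c_0,i}&&(-4M\le i<2M-p/J).\label{eq:F3}
\end{align}
For $0\le a<2MJ$ consider also the form
\begin{equation}\label{eq:Ca}
V_a=\sum_j\binom ja\phi_j(P)\xi^j=\xi^a\sum_{p\ge a}\binom pa\psi_p(P)(\xi-1)^{p-a}.
\end{equation}
Up to non-zero factors these are the first $2MJ$ Taylor coefficients of $\Phi(P,U)$ at $U=\xi$.
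By Lemma \ref{L:int} they are linearly independent on $W$. Take as the rows of a matrix a maximal
independent subset of \eqref{eq:F1}--\eqref{eq:F3} together with all the $V_a$. This matrix has
full row rank, so it has a maximal minor $\mathcal D\ne0$.

Let $\|\cdot\|_w$ denote the sum of the absolute values of the coefficients of a form if $w$ is
infinite, and their maximum if $w$ is finite. Then $|\mathcal D|_w$ is at most the product of the
norms of the rows. Since $D,R\ge6N\ge18$, we have $D+1\le\ee^{0.4D}$ and
$\#\mathcal B_R\le N(R+1)\le\ee^{0.3R}$.

There are at most $2RN(D+1)$ forms \eqref{eq:F1}--\eqref{eq:F3}, and $3M(6M+1)J$ of them are of type
\eqref{eq:F3}. By \eqref{eq:coef}, those of the first two types have norm at most $\ee^{3RA_w}$.
As $\sum_{j\le D}\binom jp=\binom{D+1}{p+1}\le2^D$, those of the third type have norm at most
$2^{D\iota_w}\ee^{3RA_w}$.

For each $w$ we now replace $V_a$ by a form $V_{a,w}$ with the same restriction to $W$. This does
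not change $\mathcal D$.

If $\mu_w=0$, take $V_{a,w}=V_a$. Here $|\omega(P)|_w\le(2^{\iota_w}\ee^{A_w})^R$ and
$|\xi|_w\le\ee^{\epsilon_w}$, so the coefficients are at most
$2^{(D+R)\iota_w}\ee^{RA_w+D\epsilon_w}$ in absolute value.

If $w$ is near $c\ne c_0$, replace $\phi_j(P)$ by $\sum_{i\ge j\lambda_c}[\phi_j]_{c,i}x^{-i}$ in the
first expression in \eqref{eq:Ca}. By \eqref{eq:tail} and
$|\xi|_w\le\ee^{\lambda_c\mu_w+\epsilon_w}$, the coefficients are at most
$2^{(D+1)\iota_w}\ee^{RA_w+D\epsilon_w}$.

If $w$ is near $c_0$, replace $\psi_p(P)$ by $\sum_{i\ge2M-p/J}[\psi_p]_{c_0,i}x^{-i}$ in the second
expression. By \eqref{eq:tail}, \eqref{eq:close} and $\sum_p\binom jp\binom pa\le3^D$, the
coefficients are at most
\[
(2\cdot3^D)^{\iota_w}\ee^{RA_w+D\epsilon_w}\,\ee^{-(2M-a/J)\mu_w}.
\]

Taking account of the number of variables and of $A_w\ge\iota_w$, we find in all three cases that
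\[
\log\|V_{a,w}\|_w\le D\epsilon_w+2RA_w+\tfrac32D\iota_w ,
\]
and for $w$ near $c_0$ we may subtract $(2M-a/J)\mu_w$ on the right. Now
$\sum_a(2M-a/J)\ge2M^2J$, so the product formula for $\mathcal D$ yields
\begin{align*}
2M^2J\mu(c_0)\le{}&6N(D+1)R^2A+3M(6M+1)JD\log2\\
&+2MJ\bigl(D\av\epsilon+2RA+\tfrac32D\bigr).
\end{align*}
We insert the values of $D$ and $R$, use $N\le M$, and divide by $2M^2J^2$. This gives
\[
\frac{\mu(c_0)}J\le6\av\epsilon+9+9(6M+1)\log2+\frac{700M^2\Lambda^2A}J .
\]
The last term is at most $M$, and $9+9(6M+1)\log2\le43M$ because $M\ge3$.
\end{proof}

\subsection{Heights in terms of discriminants}

For $\gamma\in\Gamma$ let $L_\gamma$ be the field generated over $K$ by $x$, $\zeta_\ell$, the
coefficients of $g_\gamma$ and an $\ell$-th root of $g_\gamma(x)$. Put $t_\gamma=[L_\gamma:K]$.

\begin{proposition}\label{P:height}
{\rm(a)} If $\ell\ge3$ and $\Gamma$ is generated by an element $\gamma$ of order $\ell$, then
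\[
\h(x)\le\ee^{6Ms}\Bigl(\ee^{198Mt_\gamma s}|D_{L_\gamma}|^{4/3}Q_S^{7t_\gamma/3}\Bigr)^{1/(\ell-2)}A .
\]
{\rm(b)} If $\ell=2$ and $\Gamma$ has order $4$, with generators $\gamma,\gamma'$, then, with
$t=t_\gamma+t_{\gamma'}$,
\[
\h(x)\le\ee^{6Ms+376Mts}\,|D_{L_\gamma}D_{L_{\gamma'}}|^{4/3}Q_S^{7t/3}A .
\]
\end{proposition}

\begin{proof}
The field $L_\gamma$ contains $x$, $\zeta_\ell$, $u_\gamma(P)$ and the coefficients of the series
$u_\gamma$. So the place of $L_\gamma$ below $w$ determines $\mu_w$ and, if $w$ is near $c$, also
$c(\gamma)$. Consequently $\lambda[\,\cdot\,]$ is a function on the places of $L_\gamma$ above $S$
whenever $\lambda_c$ depends only on $c(\gamma)$.

Choose $c_0$ with $\mu(c_0)$ maximal, and put
\[
G=45M+3s/d,\qquad J=\lfloor\mu(c_0)/G\rfloor .
\]
In each part we shall define a positive integer $\Lambda$ and show that $J<700M\Lambda^2A$. In view
of \eqref{eq:hx}, $N\le M$ and $G\le46Ms$, this implies
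\begin{equation}\label{eq:goal}
\h(x)\le33000M^3s\Lambda^2A .
\end{equation}
Suppose on the contrary that $J\ge700M\Lambda^2A$. Then
\begin{equation}\label{eq:J}
45M+3s/d\le\mu(c_0)/J\le46M+4s/d .
\end{equation}
We reach a contradiction if we find $\xi$ and $\lambda$ as in Proposition \ref{P:key} with
$\av\epsilon\le s/(2d)$.

To check \eqref{eq:close} we use the following remark. Let $w$ lie above $v\in S$. Suppose that
$\xi_1$ and $\xi_2$ satisfy \eqref{eq:box2} at $w$ with the same $\eta_w>0$, and that
$\bigl|\log|\xi_1/\xi_2|_w\bigr|\le1/(2d_v)$. Then the two exponents $j$ are equal. Indeed,
$\bigl|\log|\pi_v|_w\bigr|\ge(\log2)/d_v$ if $v$ is finite, and
$\log|\pi_v|_w=1>\frac12+\log\frac{11}9$ if $v$ is infinite. It follows that
$|(\xi_1/\xi_2)^{\pm1}-1|_w\le\ee^{-\eta_w}$.

(a) Apply Lemma \ref{L:box} to $L_\gamma$, with $\eta_w=\mu_w/J$ for $w$ near $c_0$ and $\eta_w=0$
otherwise. By \eqref{eq:J} and $d\le2s$, the number of classes is at most
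\[
\Xi=\ee^{99Mt_\gamma s}|D_{L_\gamma}|^{2/3}Q_S^{7t_\gamma/6}.
\]
Put $Y=\lfloor\Xi^{1/(\ell-2)}\rfloor$ and $\Lambda=(\ell-2)Y$. Choose $c_1\ne c_0$ with $\mu(c_1)$
as large as possible. Consider the vectors $\lambda$ with
\[
\lambda_{c_0}=0,\qquad J\lambda_c\in\{0,1,\dots,Y\}\quad(c\ne c_0,c_1),\qquad
\lambda_{c_1}=-\sum_{c\ne c_0,c_1}\lambda_c\frac{\mu(c)}{\mu(c_1)},
\]
where $0/0$ is read as $0$. They all satisfy $\av{\lambda[\,\cdot\,]}=0$. There are
$(Y+1)^{\ell-2}>\Xi$ of them, so two of them give functions in the same class. Their difference
$\lambda$ satisfies $\lambda_{c_0}=0$ and $1\le J\max|\lambda_c|\le\Lambda$. The corresponding $\xi$
has $\av\epsilon\le s/(4d)$ by \eqref{eq:box1}, and it satisfies \eqref{eq:close} by the remark with
$\xi_2=1$. This is the required contradiction. Part (a) now follows from \eqref{eq:goal}, since
$\Lambda\le M\Xi^{1/(\ell-2)}$ and $33000M^5s\le\ee^{6Ms}$.

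(b) Here $k\ge3$ and $M\ge8$. Let $\gamma^{(1)}=\gamma$ and $\gamma^{(2)}=\gamma'$, with associated
fields $L_i$ and degrees $t_i$. Put
\[
\Xi_i=\ee^{188Mt_is}|D_{L_i}|^{2/3}Q_S^{7t_i/6},\qquad Y=\lfloor\Xi_1\Xi_2\rfloor,\qquad
\Lambda=271Y .
\]
First fix $c\ne c_0$ and apply Proposition \ref{P:key} with $\xi=1$ and with the vector $\lambda$
whose only non-zero entry is $\lambda_c=1/J$. This gives $\mu(c_0)\le44MJ+6\mu(c)$. By
\eqref{eq:J} we conclude that $\mu(c)\ge\mu(c_0)/270$ for every cusp $c$.

Let $\Pi_i$ be the pair of cusps $c$ with $c(\gamma^{(i)})=c_0(\gamma^{(i)})$. Put
\[
\vartheta_i=\frac{\sum_{c\in\Pi_i}\mu(c)}{\sum_{c\notin\Pi_i}\mu(c)}\in(0,270],\qquad
\lambda^{(i)}_c=\begin{cases}1/J&\text{if } c\in\Pi_i,\\-\vartheta_i/J&\text{if } c\notin\Pi_i.\end{cases}
\]
Then $\lambda^{(i)}[\,\cdot\,]$ is a function on the places of $L_i$ with
$\av{\lambda^{(i)}[\,\cdot\,]}=0$. Apply Lemma \ref{L:box} to $L_i$, with $\eta_w=\mu_w/J$ for $w$
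near a cusp of $\Pi_i$ and $\eta_w=0$ otherwise. As $\av\eta\le2\mu(c_0)/J$, there are at most
$\Xi_i$ classes. So there are integers $0\le a'<a\le Y$ such that $a\lambda^{(i)}[\,\cdot\,]$ and
$a'\lambda^{(i)}[\,\cdot\,]$ lie in the same class for both $i=1$ and $i=2$. Let $\xi_i\in L_i$ be the
resulting numbers, and put
\[
\xi=\xi_1/\xi_2,\qquad\lambda=(a-a')(\lambda^{(1)}-\lambda^{(2)}).
\]
Then $\lambda_{c_0}=0$, and $1\le J\max|\lambda_c|\le\Lambda$ because $\Pi_1\ne\Pi_2$. By
\eqref{eq:box1} we have $\av\epsilon\le s/(2d)$, and \eqref{eq:close} holds by the remark. This is
again a contradiction. Part (b) follows from \eqref{eq:goal}, since
$33000\cdot271^2M^3s\le\ee^{6Ms}$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Let $(x,y)$ be a solution of \eqref{eq:super}. If $y=0$, then $x$ is a root of $f$ and Lemma
\ref{L:ht} suffices. So let $y\ne0$. Let $\Sigma$ be the set of prime ideals of $K$ that lie in $S$
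or divide $a_0b$, and let $\cN=Q_SN_S^*(a_0b)$ be the product of their norms. Put
\[
\theta_i=(f^*)'(\alpha_i),\qquad r_i=[K(\alpha_i):K],\qquad e_0=\gcd(e_1,\dots,e_r),\qquad
\nu_i=e_i/e_0 .
\]
The polynomial $f_0=\prod(X-\alpha_i)^{\nu_i}$ lies in $K[X]$ and has degree $n_0$, and
$f=a_0f_0^{e_0}$. Outside $\Sigma$ the $\alpha_i$ and $\theta_i$ are integral, and
$\theta_1\cdots\theta_r$ equals $D(f^*)$ up to a unit.

\begin{lemma}\label{L:ord}
Let $\fq$ be a prime ideal of a finite extension $F$ of $K$, not lying above $\Sigma$. Then every
$m_i$ divides $\ord_\fq f_0(x)$. If $\alpha_i\in F$ and $\fq\nmid\theta_i$, then $m_i$ divides
$\ord_\fq(x-\alpha_i)$.
\end{lemma}

\begin{proof}
We have $e_0\,\ord_\fq f_0(x)=m\,\ord_\fq y$, and $m_i$ divides $m/\gcd(m,e_0)$. If $\fq$ divides
$x-\alpha_i$ but not $\theta_i$, then the $x-\alpha_j$ with $j\ne i$ are units above $\fq$. Hence
$e_i\,\ord_\fq(x-\alpha_i)=m\,\ord_\fq y$.
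\end{proof}

\begin{lemma}\label{L:disc}
Let $\ell\ge2$, $I\subseteq\{1,\dots,r\}$, $\theta=\prod_{i\in I}\theta_i$ and
$F=K(\zeta_\ell,\alpha_i:i\in I)$. Let $a\in F^*$ be such that $\ell\mid\ord_\fq a$ for every prime
ideal $\fq\nmid\theta$ of $F$ not lying above $\Sigma$. Then every field $L$ between $K$ and
$F(\sqrt[\ell]a)$ satisfies
\[
|D_L|^{1/[L:K]}\le(3^{r\#I}\ell^3)^d\,|D_K|\,\cN\prod_{i\in I}\Delta^{2/r_i}.
\]
\end{lemma}

\begin{proof}
We use Lemma \ref{L:diff}. We may assume that $L=F(\sqrt[\ell]a)$, and we build $L$ by adjoining
the $\alpha_i$ one at a time, then $\zeta_\ell$, then $\sqrt[\ell]a$. Every ramification index of
$L/K$ divides $e=\lcm(1,\dots,r)^{\#I}\varphi(\ell)\ell$. So above $\fp\in\Sigma$ the different of
$L/K$ divides $e\fp$.

Outside $\Sigma$ the different of $F/K$ divides $\ell\theta$. The same is true for $L/F$: above
$\fq\mid\theta$ its different divides $\ell\fq$, while at any other $\fq$ we can make $a$ a unit by
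multiplying it by an $\ell$-th power, so that the different divides $\ell$. Altogether, the
different of $L/K$ divides $\ell e\prod_{\fp\in\Sigma}\fp$ times the part of $\theta^2$ outside
$\Sigma$. We now take norms. The part outside $\Sigma$ of the ideal $(\theta_i)$ of $K(\alpha_i)$ has
norm at most $\Delta$, and $\lcm(1,\dots,r)\le3^r$ by \cite[Theorem 12]{RS}.
\end{proof}

In cases (i) and (ii) we apply Proposition \ref{P:height} with $k=r$ and $\beta_i=\alpha_i$. As $x$
is an $S$-integer, $A_w=\log B_w$ for all $w$. Lemma \ref{L:ht} and $4r\ell^2\le8M^2$ then give
\begin{equation}\label{eq:A}
A\le\h(f^*)+\log(4r\ell^2)\le\ee^{M/2}\bigl(1+\h(f^*)\bigr).
\end{equation}
We write $\nu=(\nu_1,\dots,\nu_r)$, and $\mathbf 1_i$ for the $i$-th unit vector.

\begin{proof}[Proof of Theorem \ref{T2} in case {\rm(i)}]
Take $\ell=2$ and $M=4(r-1)$, and fix three indices $i$ with $m_i$ even.

Suppose that $n_0$ is odd. The three vectors $\nu-\mathbf 1_i$ are distinct modulo $2$ and have even
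coordinate sum. So two of them, $\gamma$ and $\gamma'$, generate a group of order $4$. If
$\gamma=\nu-\mathbf 1_i$, then $g_\gamma\in K(\alpha_i)[X]$, and $g_\gamma(x)$ equals
$f_0(x)/(x-\alpha_i)$ up to a square in $K(\alpha_i)$. Hence $t_\gamma\le2r_i$, and Lemmas
\ref{L:ord} and \ref{L:disc} with $I=\{i\}$ apply. The same holds for $\gamma'$. Thus $t\le4r$ and
\[
|D_{L_\gamma}D_{L_{\gamma'}}|\le\bigl((8\cdot3^r)^d|D_K|\cN\bigr)^{4r}\Delta^8 .
\]
Proposition \ref{P:height}(b) and \eqref{eq:A} give the assertion, since for $r\ge3$
\[
26(r-1)+6016r(r-1)+\tfrac{32}3r\log(8\cdot3^r)\le6060r(r-1).
\]

Suppose that $n_0$ is even. Let $\gamma$ be $\nu$ modulo $2$, which is non-zero. Among our three
indices choose $i\ne j$ with $\gamma'=\mathbf 1_i+\mathbf 1_j\ne\gamma$. Then
\[
L_\gamma=K\bigl(\sqrt{f_0(x)}\bigr),\qquad
L_{\gamma'}=K\bigl(\alpha_i+\alpha_j,\ \alpha_i\alpha_j,\ \sqrt{(x-\alpha_i)(x-\alpha_j)}\bigr).
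\]
If $\alpha_i$ and $\alpha_j$ are conjugate over $K$, then $t_{\gamma'}\le r_i(r_i-1)$. If not, then
$t_{\gamma'}\le2r_ir_j$ and $r_i+r_j\le r$. In both cases $t\le r^2$ and
$t_{\gamma'}(1/r_i+1/r_j)\le2r$. Lemmas \ref{L:ord} and \ref{L:disc}, with $I=\emptyset$ and with
$I=\{i,j\}$, give
\[
|D_{L_\gamma}D_{L_{\gamma'}}|\le\bigl((8\cdot9^r)^d|D_K|\cN\bigr)^{r^2}\Delta^{4r}.
\]
We conclude as before, using
\[
26(r-1)+1504r^2(r-1)+\tfrac83r^2\log(8\cdot9^r)\le1520r^2(r-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} in case {\rm(ii)}]
As $\ell$ is a prime power, some $\nu_j$ is prime to $\ell$. By hypothesis there is an index
$i\ne j$ with $\ell\mid m_i$. Let $\gamma$ be $\nu-n_0\mathbf 1_i$ modulo $\ell$. It has coordinate sum
zero and order $\ell$, and $M=\ell(r-1)$. The polynomial $g_\gamma$ lies in $K(\alpha_i)[X]$, and
$g_\gamma(x)$ equals
\[
f_0(x)/(x-\alpha_i)^{n_0}
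\]
up to an $\ell$-th power in $K(\alpha_i)$. Hence $t_\gamma\le\ell\kappa r_i$, and Lemmas \ref{L:ord} and
\ref{L:disc} with $I=\{i\}$ give
\[
|D_{L_\gamma}|\le\bigl((3^r\ell^3)^d|D_K|\cN\bigr)^{\ell\kappa r}\Delta^{2\ell\kappa}.
\]
We apply Proposition \ref{P:height}(a) and \eqref{eq:A}, and use $\ell/(\ell-2)\le3$. Since
$\log(3^r\ell^3)\le1.84M$ and $\kappa r\ge2$, the coefficient of $s$ in the exponential factor is at
most
\[
6.5M+594M\kappa r+8\kappa r\log(3^r\ell^3)\le612M\kappa r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} in case {\rm(iii)}]
Conjugate roots have the same $m_i$. As (i) and (ii) fail, it follows, as in \cite{Six,Vou}, that
$r_1=1$, that $r_2\le2$, and that $r_2=1$ if $q$ is odd. Also $q\ne\ell$. Therefore
\[
m_0\ge4,\qquad\ell(q-1)\le m_0,\qquad\ell q\le2m_0,\qquad r_2\,q\,\varphi(\ell)\le2m_0 .
\]
Choose $u$ with
\[
u^q=\frac{x-\alpha_2}{\alpha_1-\alpha_2},\qquad\text{so that}\qquad
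u^q-1=\frac{x-\alpha_1}{\alpha_1-\alpha_2}\ne0 .
\]
We apply Proposition \ref{P:height}(a) to $u$ in place of $x$. For $\beta_1=1,\beta_2,\dots,\beta_q$
we take the $q$-th roots of unity, and we let $\gamma$ be $(1-q,1,\dots,1)$ modulo $\ell$. Then
$M\le m_0$, and $L_\gamma$ is contained in
\[
L=K\Bigl(\alpha_2,\ u,\ \zeta_\ell,\ \sqrt[\ell]{(u^q-1)/(u-1)^q}\Bigr).
\]
In particular $t_\gamma\le2m_0\ell\le6m_0(\ell-2)$.

Consider a prime not lying above $\Sigma$ and not dividing $q\ell D(f^*)$. There
$\alpha_1-\alpha_2$ is a unit and $u$ is integral. By Lemma \ref{L:ord}, the order of $u^q$ in
$K(\alpha_2)$ is divisible by $q$, and that of $u^q-1$ is divisible by $\ell$. Moreover, $u-1$ is either
a unit or has the same order as $u^q-1$. So $L/K$ is unramified at this prime. Every
ramification index of $L/K$ divides $2q(q-1)\varphi(\ell)\ell$, and $2q^3\ell^3\le16m_0^3$. Hence
Lemma \ref{L:diff} gives
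\[
|D_{L_\gamma}|^{1/t_\gamma}\le(16m_0^3)^d|D_K|\cN\Delta .
\]
At places not above $S$ we have $\log^+|u|_w\le\log^+|\alpha_2|_w+\log^+|\alpha_1-\alpha_2|_w^{-1}$.
By Lemma \ref{L:ht}, therefore,
\[
A\le\log(2q\ell^2)+\h(\alpha_2)+\h(\alpha_1-\alpha_2)\le3\h(f^*)+\log(32q\ell^2)
\le2m_0\bigl(1+\h(f^*)\bigr).
\]
Proposition \ref{P:height}(a) now yields
\[
\h(u)\le2m_0\,\ee^{6m_0s+1188m_0^2s}\bigl((16m_0^3)^d|D_K|\cN\Delta\bigr)^{8m_0}Q_S^{14m_0}
\bigl(1+\h(f^*)\bigr).
\]
Finally, $x=\alpha_2+(\alpha_1-\alpha_2)u^q$ gives $\h(x)\le m_0\h(u)+4(1+\h(f^*))$. The assertion
follows, because for $m_0\ge4$
\[
\log(4m_0^2)+6m_0+1188m_0^2+16m_0\log(16m_0^3)\le1220m_0^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{eq:NS} and Lemma \ref{L:ht},
\[
N_S^*(a_0b)\le H(f^*)^dN_S^*(b),\qquad\Delta\le r^{(2r-1)d}H(f^*)^{(2r-2)d}.
\]
Insert these inequalities and $1+\h(f^*)\le H(f^*)$ into Theorem \ref{T2}. In cases (i) and (ii) the
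power of $r$ is absorbed into the exponential factor by means of $d\le2s$ and
$(2r-1)\log r\le1.04\,r(r-1)$.
\end{proof}

\section{Comments}

One would like the exponents in Theorem \ref{T1} to be linear in $r$ and independent of $m$ in all
cases. We have proved this in case (i) with $n_0$ odd and in case (ii) with $\zeta_\ell\in K$, but
not in general. The factor $\kappa$ appears because the coefficients $\lambda_c$ can be varied
independently only over a field in which the cusps are rational. In case (i) with $n_0$ even, the
vectors $\nu-n_0\mathbf 1_i$ all agree modulo $2$. They give a curve with only two cusps, and this
is why we had to use a pair of roots.

Vojta's conjecture suggests that, for fixed $d$ and $n$, the height $\h(x)$ should be bounded
linearly in the logarithms of the parameters, which is far stronger than what is proved here. An
effective truncated Vojta inequality appears in a recent preprint of Goel, as reported in
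\cite{Thue}. We have not examined that preprint, and nothing above depends on it.

\end{document}
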